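# The Exact Rate Region of Random Coding for Single-Hop Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rini and Goldsmith represent random coding schemes for single-hop memoryless networks by chain graphs, and give an achievable region for the graphs that obey two structural restrictions. We remove both restrictions and determine the exact rate region of every such ensemble under optimal decoding, with a strong converse. What a receiver can decode, and its equivocation about the rest, are found by minimizing one submodular function. We then determine the union of these regions over all graphs, with any number of nodes. One joint binning scheme attains this union, whichever superposition edges it is given. This settles the question of whether a best combination of strategies exists. Finally, we show that the best region can be far from capacity. On an $N$-user binary interference channel with sum capacity $N/2$, every scheme has sum rate $O(\sqrt{N\log N})$, and for $N\ge3$ no finite-letter extension reaches capacity.

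**Index Terms.** Random coding, chain graph, superposition coding, binning, optimal decoding, strong converse, submodularity.

## I. Introduction

Most inner bounds for single-hop networks are built from rate-splitting, superposition coding, binning and coded time-sharing. Rini and Goldsmith [1] describe a combination of these operations by a chain graph representation of an achievable scheme (CGRAS). Their main theorem gives sufficient conditions for reliable communication. It assumes that binning is transitive, and that jointly binned codewords form cliques with common parents. They leave open whether one combination of operations yields the largest region, and whether superposition coding and joint binning always improve on their alternatives.

This paper has three results.

1. For an arbitrary graph and distribution, Theorem 1 and Corollary 1 give the exact region under optimal decoding. Outside it, the error probability tends to one.
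2. Theorem 2 identifies the largest region of the whole framework and a single graph that attains it.
3. Theorem 3 shows that this region can fall short of capacity by an unbounded factor.

### A. Prior work

General inner bounds for broadcast channels appear in [6], [7]. Lee and Chung [8] prove a unified achievability theorem for a much wider class of networks. These results have no matching converse.

The closest works are two converses for code ensembles. Bandemer, El Gamal and Kim [10] find the optimal region for superposition coding without binning. Sen, Lim and Kim [11] find it for Marton coding with two receivers, two private codebooks and no cloud center. We treat any number of transmitters and receivers, any message set, and any interleaving of superposition and binning. The use of a short list containing the transmitted indices comes from [10], and the second-moment covering argument from [18]. That nonunique decoding can be replaced by unique decoding of a suitable set of codewords was observed in [10], [12]. An interpolation between superposition and binning was studied in [13].

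The region of Theorem 2 is written in the entropy form familiar from [9]. Its achievability without superposition edges is a standard covering and packing argument. The new assertions are that no other scheme exceeds it and that every choice of superposition edges attains it.

The Han–Kobayashi region [4], [5] and Marton's region [3] are known to be suboptimal, by [14] and [15] respectively. The advantage of linear codes goes back to [16], and was shown for three-user interference channels in [17]. Theorem 3 uses the same mechanism, but bounds all schemes of the framework at once.

### B. Paper organization

Section II outlines the approach. Sections III–VI define the network and the ensembles. Section VII gives the exact region of a scheme, and Section VIII the largest region. Section IX compares the latter with capacity, and Section X concludes. The longer proofs are in the appendices.

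## II. Summary of Approach

- **Step 1: Count the choices in a bin.** Whenever binning succeeds, the number of typical choices is, with high probability, as large as its mean to first order in the exponent.
- **Step 2: Count the competitors of the transmitted indices.** A competitor must be typical with the output, and it must also be a choice that the encoder would make. The second requirement contributes a term that is absent from the packing bounds of [1].
- **Step 3: Show that no shorter list exists.** The count of Step 2 is then the exact uncertainty of the receiver.
- **Step 4: Merge nodes.** Step 3 tells us which nodes each receiver decodes. Grouping nodes by who encodes and who decodes them reduces every graph to a single one.

## III. Network Model

We use the model of [1]. Transmitters $k\in[N_{\rm TX}]$ have inputs $X_k$, and receivers $z\in[N_{\rm RX}]$ have outputs $Y_z$. The channel is memoryless and all alphabets are finite. For nonempty sets $\mathbf i$ and $\mathbf j$, the message $W_{\mathbf i\to\mathbf j}$ has rate $R_{\mathbf i\to\mathbf j}\ge0$. It is known to the transmitters in $\mathbf i$ and wanted by the receivers in $\mathbf j$. Messages are independent and uniform.

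The block-length is $n$ and rates are in bits. For numbers $x_v$ and random variables $U_v$ we write $x(A)=\sum_{v\in A}x_v$ and $U_A=(U_v:v\in A)$.

## IV. User Virtualization

Let $V$ be a finite set of virtual users, called *nodes*. Node $v$ is handled by a nonempty set $\mathbf l(v)$ of transmitters. Each message $W_{\mathbf i\to\mathbf j}$ is a tuple of independent uniform *parts*, one for each node with $\mathbf l(v)\subseteq\mathbf i$. The rates of these parts are nonnegative and add up to $R_{\mathbf i\to\mathbf j}$. A part of rate $r$ takes $\lceil2^{nr}\rceil$ values.

The parts at node $v$ form its message $w_v$, of rate $R_v$. The parts wanted by receiver $z$ form $M_z$. Those among them at node $v$ have total rate $\rho_{z,v}$, and we put $D_z=\{v:\rho_{z,v}>0\}$. We do not prescribe which other nodes a receiver decodes.

## V. The Chain Graph Representation of a Scheme

A *scheme* $\Sigma$ consists of the nodes together with the following data.

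**Superposition graph.** This is a transitive directed acyclic graph on $V$. Node $v$ is superimposed on its parents $\mathrm{pa}(v)$. A set is *closed* if it contains the parents of all its elements. Unions and intersections of closed sets are closed.

**Binning stages.** The nodes are partitioned into stages $V_1,\dots,V_G$. Stage $g$ is binned jointly against a *context* $K_g\subseteq V_1\cup\dots\cup V_{g-1}$. Both $K_g$ and $K_g\cup V_g$ are closed. The nodes of $V_g$ have a common transmitter set $\mathbf l_g$, and $\mathbf l(u)\supseteq\mathbf l_g$ for $u\in K_g$.

**Distribution.** There are finite random variables with law

$$P=P_Q\prod_{g}P_{U_{V_g}|U_{K_g},Q}.\tag{1}$$

The input $X_k$ is a function of $Q$ and of the $U_v$ with $k\in\mathbf l(v)$. We extend $P$ to the outputs through the channel.

A CGRAS of [1] is a scheme in this sense. Its stages are its chain components. The context of a component consists of the outside nodes on which it is superimposed or against which it is binned, together with their parents. Neither restriction of [1] is imposed.

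## VI. Codebook Construction, Encoding and Decoding

A tuple of sequences is *$\epsilon$-typical* if its joint type is within $\ell_1$-distance $\epsilon$ of the corresponding marginal of $P$ and vanishes wherever that marginal does. Fix binning rates $R'_v\ge0$ and, for each stage, tolerances $\epsilon_{g,n}\to0$.

**Codebooks.** Draw $Q^n$ i.i.d. Node $v$ has an index $a_v=(w_v,b_v)$, where $b_v$ takes $\lceil2^{nR'_v}\rceil$ values. For each value of $(a_{\mathrm{pa}(v)},a_v)$, draw a new codeword $U_v^n$ letter by letter from $P_{U_v|U_{\mathrm{pa}(v)},Q}$, given $Q^n$ and the codewords of the parents.

**Selection tables.** For each stage $g$ and each *argument* $(w_{V_g},a_{K_g})$, let $Z_g$ be the number of $b_{V_g}$ for which $(Q^n,U^n_{K_g},U^n_{V_g})$ is $\epsilon_{g,n}$-typical. If $Z_g\ge1$, select one of them uniformly. The selections are independent for different stages and arguments. The code $\mathsf C$ consists of $Q^n$, the codebooks and these tables, and is known to all terminals.

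**Encoding.** The transmitters read the bin indices from the tables, stage by stage, and apply the input functions letter by letter. Let $a^*$ be the resulting index vector. If a stage meets $Z_g=0$, it uses a default index and encoding *fails*. As in [1], failure counts as an error. Let $\mathcal S$ be the event that no stage fails.

**Decoding.** The estimate $\hat M_z$ is an arbitrary function of $(Y_z^n,\mathsf C)$. All probabilities are averaged over $\mathsf C$.

*Remark.* The choice among typical tuples is not specified in [1]. A converse needs some rule, since an unrestricted choice from very large bins can imitate codes with arbitrary structure. We take the uniform rule. Our converses hold a fortiori if the tables are hidden from the receivers.

## VII. The Exact Rate Region of a Scheme

Put $h_v=H(U_v|U_{\mathrm{pa}(v)},Q)$. Let $\mathcal D_g$ be the family of sets $F\subseteq V_g$ for which $K_g\cup F$ is closed. Define

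$$\sigma_g(F)=R'(F)-h(F)+H(U_F|U_{K_g},Q),\qquad F\in\mathcal D_g.\tag{2}$$

We call $s_g=\sigma_g(V_g)$ the *surplus* of stage $g$. For closed $A$, let $s(A)$ be the sum of $s_g$ over the stages with $K_g\cup V_g\subseteq A$, and define

$$\Phi_z(A)=R(A)+R'(A)-h(A)-s(A)+H(U_A|Y_z,Q).\tag{3}$$

If all $s_g\ge0$, then $s$ is supermodular, so $\Phi_z$ is submodular on closed sets. Its minimizers are then closed under union and intersection. Finally, with both minima over closed sets including $\emptyset$, put

$$\Delta_z=\min_A\big[\Phi_z(A)+\rho_z(V\setminus A)\big]-\min_A\Phi_z(A).\tag{4}$$

Thus $\Delta_z\ge0$, with equality exactly when some minimizer of $\Phi_z$ contains $D_z$.

**Theorem 1 (Exact performance of a scheme).** *Fix a scheme, a virtualization and binning rates.*

*(a) If some $\sigma_g(F)$ is negative, then $\Pr[\mathcal S]\to0$. If $\sigma_g(F)>0$ for all $g$ and all nonempty $F\in\mathcal D_g$, the tolerances can be chosen so that $\Pr[\mathcal S]\to1$.*

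*Suppose now that all $\sigma_g(F)$ are nonnegative, and take any vanishing tolerances.*

*(b) If $\Delta_z>0$, then $\Pr[\mathcal S,\hat M_z=M_z]\to0$ for every decoder.*

*(c) If every minimizer of $\Phi_z$ contains $D_z$, then $\Pr[\mathcal S,\hat M_z\ne M_z]\to0$ for some decoder.*

*(d) If $\Pr[\mathcal S]\to1$, then $\frac1nH(M_z|Y_z^n,\mathsf C)\to\Delta_z$.*

The proof is in Appendix A.

A rate vector is *achievable by $\Sigma$* if the error probability vanishes for some virtualization, binning rates, tolerances and decoders. Let $\mathcal R(\Sigma)$ be the set of rate vectors that admit a virtualization and binning rates with all $\sigma_g(F)\ge0$ and all $\Delta_z=0$.

**Corollary 1 (Exact region).** *The set $\mathcal R(\Sigma)$ is a finite union of polyhedra, and it is the closure of the rates achievable by $\Sigma$. Outside it, the error probability tends to one for every choice of these parameters.*

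*Proof.* Once a minimizer $A_z\supseteq D_z$ is specified for each $z$, the conditions are linear in the rates of the parts and in $R'$. Hence $\mathcal R(\Sigma)$ is a finite union of projections of polyhedra, and is closed. The converse is Theorem 1(a),(b).

For achievability, multiply the rates of all parts by $1-t$. This changes $\Phi_z(A)$ to $\Phi_z(A)-tR(A)$. For small $t>0$, the new minimizers are the old minimizers with the largest $R(A)$. Each contains $D_z$, since otherwise its union with $A_z$ would be an old minimizer of larger rate. This property survives a sufficiently small increase of every $R'_v$, which makes $\sigma_g(F)>0$ for all $F\ne\emptyset$. Apply Theorem 1(a),(c) and let $t\to0$. ∎

### A. An example with superposition coding

Let each stage be one node $v$, with context $\mathrm{pa}(v)$ and $R'_v=0$. Then $\sigma_g\equiv0$ and $\Phi_z(A)=R(A)-I(U_A;Y_z|Q)$. Corollary 1 gives a region of the form found in [10].

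### B. An example with binning

Let $U_1,U_2$ be independent uniform bits, and let one receiver observe $Y=(U_1,U_2)$ and want both node messages. There is no superposition, and node 2 is binned against node 1 with $R'_1=0$ and $R'_2=t$. Then

$$\Phi(\{1\})=R_1-1,\qquad\Phi(\{2\})=R_2+t-1,\qquad\Phi(V)=R_1+R_2-2.$$

So $V$ is a minimizer exactly when $R_2\le1$, $R_1\le1+t$ and $R_1+R_2\le2$. The packing bounds of [1] for this scheme require $R_1\le1$. The gain arises because the selected $b_2$ acts as a parity check on $w_1$. Thus the term $s(A)$ can strictly enlarge the region of a fixed scheme.

## VIII. The Largest Region

Let $\Lambda$ be the set of *cells* $c=(\mathbf l,\mathbf m)$, where $\mathbf l$ and $\mathbf m$ are nonempty sets of transmitters and of receivers. Order the cells by inclusion in both coordinates. We call $\mathbf l$ the *level* of $c$, and let $\Lambda^z$ be the set of cells with $z\in\mathbf m$.

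A family $\mathcal F$ of nonempty receiver sets is *increasing* if it is closed under taking supersets. A set $T\subseteq\Lambda^z$ is *decreasing* if it contains every cell of $\Lambda^z$ that lies below one of its elements.

Consider one variable $U_c$ for each cell. Let $U_{\mathbf l}$ collect the variables of level $\mathbf l$, and $U_{\mathbf l,\mathcal F}$ those among them with $\mathbf m\in\mathcal F$. Let $U_{\supsetneq\mathbf l}$ collect those of all strictly larger levels.

Define $\mathcal R^*$ as the set of rate vectors for which the following exist:

- finite random variables with law
$$P_Q\prod_{\mathbf l}P_{U_{\mathbf l}|U_{\supsetneq\mathbf l},Q},\tag{5}$$
and inputs $X_k$ that are functions of $Q$ and of the $U_{\mathbf l}$ with $k\in\mathbf l$;
- a split of each $R_{\mathbf i\to\mathbf j}$ into nonnegative parts on the cells with $\mathbf l\subseteq\mathbf i$ and $\mathbf m\supseteq\mathbf j$, giving a total rate $r_c$ at cell $c$;
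- real numbers $\beta_c$ such that, for all $\mathbf l$, all $z$, all increasing $\mathcal F$ and all decreasing $T\subseteq\Lambda^z$,
$$\sum_{\mathbf m\in\mathcal F}\big(r_{(\mathbf l,\mathbf m)}+\beta_{(\mathbf l,\mathbf m)}\big)\le H(U_{\mathbf l,\mathcal F}|U_{\supsetneq\mathbf l},Q),\tag{6}$$
$$\beta(T)\ge H(U_T|U_{\Lambda^z\setminus T},Y_z,Q).\tag{7}$$

Let $S$ be any transitive superposition graph on $\Lambda$ in which parents lie above their children. Let $\Sigma_S$ denote a scheme with node set $\Lambda$, superposition graph $S$ and one stage per level, the context being all cells of strictly larger levels.

**Theorem 2 (One scheme attains the largest region).**

*(a) For every scheme $\Sigma$, with any number of nodes, $\mathcal R(\Sigma)\subseteq\mathcal R^*$.*

*(b) For every fixed $S$, the union of $\mathcal R(\Sigma_S)$ over all distributions (5) and input functions equals $\mathcal R^*$.*

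The proof is in Appendix B.

When $S$ has no edges, $\Sigma_S$ is a CGRAS that obeys both restrictions of [1]. The questions raised there therefore have the following answers. A best combination of strategies exists. Joint binning is at least as good as any arrangement of one-way binning. Once joint binning is used and the distribution is optimized, superposition coding neither enlarges nor shrinks the region.

## IX. Comparison with Capacity

### A. Two-user channels

**Corollary 2 (Two receivers).** *For the two-receiver broadcast channel, $\mathcal R^*$ is contained in Marton's inner bound [2, Th. 8.4]. For the two-user interference channel, it is contained in the Han–Kobayashi inner bound [2, Th. 6.4].*

The proof is in Appendix C. There is a broadcast channel whose sum capacity exceeds Marton's sum rate [15], and an interference channel whose capacity region exceeds the Han–Kobayashi region [14]. By Corollary 2, no additional layers, binning stages or decoders within the framework close either gap.

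### B. An interference channel with an unbounded gap

Let transmitter $j\in[N]$ send one message, of rate $R_j$, to receiver $j$. The inputs are bits, and

$$Y_j=\big(E_j,\ \bar X_j\oplus E_jX_j\big),\qquad\bar X_j=\bigoplus_{i\ne j}X_i.\tag{8}$$

The $E_j$ are i.i.d. uniform bits, independent of the inputs. The *$t$-letter extension* treats $t$ channel uses as one, and its rates are divided by $t$.

**Theorem 3 (Limits of random coding).** *The capacity region of (8) is $[0,\frac12]^N$. On the other hand:*

*(a) Every point of $\mathcal R^*$ satisfies $\sum_jR_j\le\sqrt{N\ln N}+2\sqrt N+2$.*

*(b) For every $t\ge1$ and every $j$, every point of $\mathcal R^*$ for the $t$-letter extension satisfies*

$$\sum_iR_i\le1+(N-1)2^t\big(\tfrac12-R_j\big).$$

*In particular, for $N\ge3$, no finite $t$ approaches the point $(\frac12,\dots,\frac12)$.*

The proof is in Appendix C and involves no numerical computation.

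## X. Conclusions and Future Work

The performance of a superposition and binning ensemble is determined by the functions (2) and (3), and the best such ensemble attains the region (5)–(7). These converses concern the ensembles of Section VI, with the graph and distribution fixed as $n$ grows. Two problems remain. We have not bounded the auxiliary alphabets in $\mathcal R^*$ for general networks. Also, Theorem 3 suggests seeking an analogue of Theorem 1 for codebooks that share a linear structure.

## Appendix A: Proof of Theorem 1

We use the following facts from the method of types [19, Ch. 2]. There are polynomially many joint types. If $(x^n,\tilde x^n)$ is typical with vanishing tolerance, then $P^n(\tilde x^n|x^n)=2^{-n(H(\tilde X|X)+o(1))}$, and the conditional type class of $\tilde x^n$ given $x^n$ has $2^{n(H(\tilde X|X)+o(1))}$ elements. All $o(1)$ terms are uniform over sequences and indices.

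The *agreement set* of two index vectors is the largest closed set on which they coincide. At a node outside this set, the two vectors point to different codebook entries. Hence, given $Q^n$ and the codewords on the agreement set, their remaining codewords are conditionally independent.

### A. Encoding analysis

**Lemma 1 (Size of the search result).** *Fix a stage $g$. Condition on $Q^n$, the messages, and the codebooks and tables of the earlier stages. Let $Z$ be the value of $Z_g$ at the argument used by the encoder. The following hold uniformly in the conditioning.*

*(i) If some $\sigma_g(F)<0$, then $\Pr[Z\ge1]\to0$.*

*(ii) If $\sigma_g\ge0$, there are $\eta_n\to0$ with $\Pr[1\le Z<2^{n(s_g-\eta_n)}]\to0$.*

*(iii) If $\sigma_g(F)>0$ for all $F\ne\emptyset$, and the type of $(Q^n,U^n_{K_g})$ extends to a typical joint type of $(Q,U_{K_g},U_{V_g})$, then $\Pr[Z=0]\to0$.*

*Proof.* If there is no such extension, then $Z=0$. Otherwise fix a typical extension $\tau$. For $F\in\mathcal D_g$, say that $b_F$ *matches* if $(Q^n,U^n_{K_g},U^n_F)$ has the corresponding marginal of $\tau$ as its type.

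For $F\subseteq F'$ in $\mathcal D_g$, let $m(F,F')$ be the expected number of matching $b_{F'}$ that extend a matching $b_F$, given the codewords of $b_F$. This number depends on those codewords only through $\tau$. It satisfies

$$m(F,F')=2^{n(\sigma_g(F')-\sigma_g(F)+o(1))},\qquad m(F,F')\,m(F',V_g)=m(F,V_g).$$

Part (i) follows by summing $m(\emptyset,F)$ over $\tau$.

For (ii), let $F_0$ be an inclusion-maximal set with $\sigma_g(F_0)=0$. If $F_0=V_g$, then $s_g=0$ and there is nothing to prove. Otherwise $\gamma=\min_{F\supsetneq F_0}\sigma_g(F)$ is positive.

Condition on the codewords of a matching $b_{F_0}$. Let $X$ count its matching extensions to $V_g$. Its mean is $m=m(F_0,V_g)=2^{n(s_g+o(1))}$. The pairs of extensions with agreement set $K_g\cup F$ contribute at most

$$m(F_0,F)\,m(F,V_g)^2=m^2/m(F_0,F)$$

to $\mathbb E X^2$. For $F=F_0$ this bound is $m^2$. Hence $\operatorname{Var}X\le m^22^{-n(\gamma-o(1))}$, and Chebyshev's inequality gives

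$$\Pr[X<m/2]\le2^{-n(\gamma-o(1))}.$$

The expected number of matching $b_{F_0}$, summed over $\tau$, is $2^{o(n)}$. So with probability tending to one, for every $\tau$, every matching $b_{F_0}$ has at least $m/2$ matching extensions. This proves (ii). In case (iii) we have $F_0=\emptyset$, and the Chebyshev bound applies directly. ∎

Part (i) proves the first claim of Theorem 1(a). From now on assume $\sigma_g\ge0$ for all $g$, and take one sequence $\eta_n$ for all stages. Fix a receiver and drop the subscript $z$. By (1) and (2),

$$R'(V)-h(V)-s(V)+H(U_V|Q)=0,\qquad\Phi(V)=R(V)-I(U_V;Y|Q).\tag{9}$$

For closed $A$, call $a_A$ *valid* if, for every stage with $K_g\cup V_g\subseteq A$, its $b_{V_g}$ is the selected entry for its argument and $Z_g\ge2^{n(s_g-\eta_n)}$ there. By Lemma 1(ii),

$$\Pr[\mathcal S,\ a^*\text{ is not valid}]\to0.$$

A valid full vector $a$ is transmitted exactly when its messages are drawn, and then $\mathcal S$ occurs. Writing $u(a)$ for its codewords, we therefore have

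$$\Pr[a^*=a,\,Y^n=y\mid\mathsf C]=2^{-n(R(V)+o(1))}P^n(y|u(a),Q^n).\tag{10}$$

Given $Q^n$ and the codebooks, the randomness of the tables gives

$$\Pr[a_A\text{ valid}]\le2^{-n(s(A)-o(1))}.\tag{11}$$

If a full vector $a$ and a vector $a'_B$ on a closed set $B$ have agreement set $A$, then under the same conditioning

$$\Pr[a\text{ and }a'_B\text{ valid}]\le2^{-n(s(V)+s(B)-s(A)-o(1))}.\tag{12}$$

To see this, take a stage with $K_g\cup V_g$ contained in $B$ but not in $A$. The two vectors differ on $K_g\cup V_g$. If their arguments differ, the two selections are independent. If their arguments coincide, they cannot both be selected.

**Lemma 2 (Joint typicality).** *There are $\delta_n\to0$ such that the event*

$$\mathcal G=\{a^*\text{ is valid and }(Q^n,u(a^*),Y^n)\text{ is }\delta_n\text{-typical}\}$$

*satisfies $\Pr[\mathcal S\setminus\mathcal G]\to0$.*

*Proof.* The codewords $u$ of a valid vector pass the typicality test of every stage. Given $Q^n=q$, such a tuple $u$ has probability $2^{-n(h(V)+o(1))}$ under codebook generation. By (1), it has probability $2^{-n(H(U_V|Q)+o(1))}$ under $P^n$. Sum (10) over $a$ and use (11) and (9):

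$$\Pr[a^*\text{ valid},\ (Q^n,u(a^*),Y^n)=(q,u,y)]\le2^{o(n)}P^n(q,u,y).$$

Under $P^n$, atypicality with any fixed tolerance is exponentially unlikely. Let $\delta_n$ decrease slowly enough. ∎

We can now prove the second claim of Theorem 1(a), by induction on $g$. Suppose that the first $g-1$ stages succeed with probability tending to one. Lemma 2, applied to these stages and without an output, shows that $(Q^n,U^n_{K_g})$ is $\delta_n$-typical with probability tending to one. Rounding $P_{U_{V_g}|U_{K_g},Q}$ extends its type to a $(\delta_n+C/n)$-typical joint type, where $C$ depends only on the alphabets. Set $\epsilon_{g,n}=\delta_n+C/n$ and apply Lemma 1(iii).

### B. Decoding analysis

Call $a_B$ a *candidate* if it is valid and its codewords are $\delta_n$-typical with $(Q^n,Y^n)$. In the next two lemmas, $(M,\rho)$ is either $(M_z,\rho_z)$, or a constant together with $\rho=0$. Put

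$$\mu(\rho)=\min_A[\Phi(A)+\rho(V\setminus A)].$$

**Lemma 3 (Number of competitors).** *Let $A\subseteq B$ be closed. Let $N_{A,B}$ count the candidates $a'_B$ that are consistent with $M$ and have agreement set $A$ with $a^*$. Then*

$$\mathbb E[N_{A,B}\mathbf 1_{\mathcal G}]\le2^{n(\Phi(B)-\Phi(A)-\rho(B\setminus A)+o(1))}.$$

*Proof.* Expand the expectation over $a^*=a$ and $a'_B$ using (10). Average first over the tables, and then over the codebooks. Up to $o(1)$, the exponents of the resulting factors are at most the following.

| Factor | Exponent |
|---|---|
| Number of $a$, times the message probability | $R'(V)$ |
| Number of $a'_B$ for a given $a$ | $(R+R'-\rho)(B\setminus A)$ |
| Both vectors are valid, by (12) | $-s(V)-s(B)+s(A)$ |
| The codewords of $a$ are typical | $H(U_V\vert Q)-h(V)$ |
| The codewords of $a'_B$ on $B\setminus A$ complete a typical tuple | $H(U_{B\setminus A}\vert U_A,Y,Q)-h(B\setminus A)$ |

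In the last row we condition on $Q^n$, $u(a)$ and $y$. This is legitimate because, in (10), $y$ is generated from $Q^n$ and $u(a)$ alone. Add the exponents and use (9). ∎

Sum over $A$ with $B=V$ and apply Markov's inequality. This gives, for every $\theta>0$,

$$\Pr\big[\mathcal G,\ \text{more than }2^{n(\Phi(V)-\mu(\rho)+\theta)}\text{ full candidates are consistent with }M\big]\to0.\tag{13}$$

**Lemma 4 (No shorter list).** *Let $\mathcal L$ be a list of at most $2^{n\lambda}$ full index vectors, determined by $(\mathsf C,Y^n,M)$. If $\lambda<\Phi(V)-\mu(\rho)$, then $\Pr[\mathcal G,\,a^*\in\mathcal L]\to0$.*

*Proof.* Let $A$ attain $\mu(\rho)$. Given $\mathsf C$, by (10), each pair $(a,y)$ contributing to the event has probability $2^{-n(R(V)+H(Y|U_V,Q)+o(1))}$. We count these pairs in four steps.

1. Choose a valid $a_A$ whose codewords are typical with $Q^n$. By (11) and (3), the expected number of choices is at most $2^{n(\Phi(A)+I(U_A;Y|Q)+o(1))}$.
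2. Choose $y$ typical with $Q^n$ and these codewords, in at most $2^{n(H(Y|U_A,Q)+o(1))}$ ways.
3. Choose the rest of $M$, in at most $2^{n(\rho(V\setminus A)+o(1))}$ ways.
4. Choose $a$ from the list, in at most $2^{n\lambda}$ ways.

Multiplying and using (9) bounds the probability by $2^{n(\lambda+\mu(\rho)-\Phi(V)+o(1))}$. ∎

*Proof of (b).* Given a decoder, let $\mathcal L$ consist of the full candidates consistent with $\hat M_z$. Replace it by the empty list if it has more than $2^{n\lambda}$ elements, where

$$\lambda=\Phi(V)-\mu(\rho_z)+\Delta_z/2=\Phi(V)-\mu(0)-\Delta_z/2.$$

By Lemma 2 and (13), the event $\{\mathcal S,\hat M_z=M_z\}$ implies $\{\mathcal G,a^*\in\mathcal L\}$, outside a set of vanishing probability. The list depends only on $(\mathsf C,Y^n)$, so Lemma 4 with $\rho=0$ completes the proof.

*Proof of (c).* Let $B$ be the smallest minimizer of $\Phi$. It contains $D_z$. The decoder looks for a unique candidate on $B$, and on $\mathcal G$ the vector $a^*_B$ is a candidate. Every other candidate has an agreement set $A\subsetneq B$, for which $\Phi(B)-\Phi(A)<0$. By Lemma 3 with $\rho=0$, the probability of $\mathcal G$ together with such a candidate vanishes.

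*Proof of (d).* Now $\Pr[\mathcal G]\to1$. By (13) and Fano's inequality for lists,

$$\limsup\tfrac1nH(a^*|M,Y^n,\mathsf C)\le\Phi(V)-\mu(\rho).$$

Conversely, the vectors with posterior probability at least $2^{-n\lambda}$ form a list of size at most $2^{n\lambda}$. By Lemma 4, $a^*$ lies outside this list with probability tending to one whenever $\lambda<\Phi(V)-\mu(\rho)$. So the normalized entropy converges to $\Phi(V)-\mu(\rho)$. Since $a^*$ determines $M_z$,

$$\tfrac1nH(M_z|Y^n,\mathsf C)=\tfrac1nH(a^*|Y^n,\mathsf C)-\tfrac1nH(a^*|M_z,Y^n,\mathsf C)\to\mu(\rho_z)-\mu(0)=\Delta_z.\qquad∎$$

## Appendix B: Proof of Theorem 2

### A. Every scheme is dominated

Take a point of $\mathcal R(\Sigma)$, with minimizers $A_z\supseteq D_z$. For the moment, also allow cells with $\mathbf m=\emptyset$. Assign each node and each stage to a cell:

$$v\mapsto\big(\mathbf l(v),\{z:v\in A_z\}\big),\qquad g\mapsto\big(\mathbf l_g,\{z:K_g\cup V_g\subseteq A_z\}\big).$$

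The cell of a parent is at or above that of its child. The cell of a node in $K_g\cup V_g$ is at or above that of $g$. Let $U_c$ collect the variables of the nodes assigned to $c$, and put

$$r_c=\sum_{v\mapsto c}R_v,\qquad\beta_c=\sum_{v\mapsto c}(h_v-R_v-R'_v)+\sum_{g\mapsto c}s_g.$$

Grouping the factors of (1) by level gives (5). Since $D_z\subseteq A_z$, each part of positive rate of $W_{\mathbf i\to\mathbf j}$ lies in a cell with $\mathbf l\subseteq\mathbf i$ and $\mathbf m\supseteq\mathbf j$.

*Condition (7).* Let $T\subseteq\Lambda^z$ be decreasing, and let $A$ be the set of nodes assigned to $\Lambda^z\setminus T$. Then $A$ is a closed subset of $A_z$. A stage counted in $s(A_z)$ but not in $s(A)$ is assigned to $T$. As all $s_g\ge0$,

$$0\ge\Phi_z(A_z)-\Phi_z(A)\ge-\beta(T)+H(U_T|U_{\Lambda^z\setminus T},Y_z,Q).$$

*Condition (6).* Fix $\mathbf l$ and $\mathcal F$. For a stage $g$ with $\mathbf l_g=\mathbf l$, let $F_g$ be the set of its nodes whose receiver set lies in $\mathcal F$. Then $F_g\in\mathcal D_g$. The stage and its nodes contribute $h(F_g)-R'(F_g)$ to the left side of (6), plus $s_g$ if the receiver set of $g$ lies in $\mathcal F$.

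In the latter case $F_g=V_g$, and the contribution equals $H(U_{F_g}|U_{K_g},Q)$. Otherwise the contribution is at most this entropy, because $\sigma_g(F_g)\ge0$.

The stages can be reordered so that those with $\mathbf l_g\supsetneq\mathbf l$ come first, followed by those with $\mathbf l_g=\mathbf l$. Given $(U_{K_g},Q)$, stage $g$ is independent of the stages before it. Therefore

$$H(U_{F_g}|U_{K_g},Q)\le H\big(U_{F_g}\,\big|\,(U_{F_{g'}}:g'<g,\ \mathbf l_{g'}=\mathbf l),\,U_{\supsetneq\mathbf l},Q\big).$$

Summing over $g$ gives (6).

*Removing the cells with $\mathbf m=\emptyset$.* By the functional representation lemma [2, App. B], we may generate $U_{(\mathbf l,\emptyset)}$ as a function of $Q$, $U_{\supsetneq\mathbf l}$, the other variables of level $\mathbf l$, and a new independent finite variable $Q_{\mathbf l}$. Append all the $Q_{\mathbf l}$ to $Q$.

By induction on the levels, $U_{(\mathbf l,\emptyset)}$ is now a function of the new $Q$ and of the cells of $\Lambda$ whose levels contain $\mathbf l$. It can therefore be dropped, preserving (5) and the form of the inputs. The right side of (6) is unchanged, and that of (7) does not increase. This proves (a).

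### B. Every superposition graph attains the region

Take a solution of (5)–(7). Let $U_{>c}$ collect the variables of the cells strictly above $c$, and put $\kappa_c=H(U_c|U_{>c},Q)$.

Let $c=(\mathbf l,\mathbf m)$. Suppose that an increasing family $\mathcal F$ contains every strict superset of $\mathbf m$, but not $\mathbf m$ itself. Applying (6) to $\mathcal F\cup\{\mathbf m\}$ gives

$$r_c+\beta_c-\kappa_c\le\text{the slack of (6) at }(\mathbf l,\mathcal F).\tag{14}$$

We modify the solution in three steps, without changing the message rates.

**Step 1: Arrange that $\beta_c\le\kappa_c$ for all $c$.** Process the cells from the bottom up. Suppose that $e=\beta_c-\kappa_c>0$ at $c=(\mathbf l,\mathbf m)$. Then $\mathbf m$ is not the set of all receivers, by (14) with $\mathcal F=\emptyset$.

Let $c_1,\dots,c_p$ be the *covers* of $c$, obtained by adding one element to $\mathbf l$ or to $\mathbf m$. Number them so that $c_p$ has level $\mathbf l$. Choose an integer $d\ge e$. Take vectors $N_0,\dots,N_{p-1}\in\{0,1\}^d$, independent of each other and of all existing variables, with $H(N_0)=d-e$ and the others uniform. Set $N_p=N_0\oplus\dots\oplus N_{p-1}$. For $I\subseteq[p]$,

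$$H(N_I)=d|I|-e\,\mathbf 1\{I=[p]\}.$$

Append $N_i$ to $U_{c_i}$ and add $d$ to $\beta_{c_i}$, for each $i\in[p]$. Subtract $e$ from $\beta_c$. The factorization (5) is preserved.

We check (6). At a level $\mathbf l\cup\{k\}$, both sides increase by the same amount, $0$ or $d$. At level $\mathbf l$, both sides also change equally, unless $\mathcal F$ contains all strict supersets of $\mathbf m$ but not $\mathbf m$. In that case the slack falls by $e$, which (14) permits. The other levels are unaffected.

We check (7). Let $I=\{i:c_i\in T\}$.

- If $z\notin\mathbf m$, the left side increases by $d|I|$ and the right side by at most that much.
- If $z\in\mathbf m$ and $I\ne\emptyset$, then $c\in T$, and both sides change by $d|I|-e$.
- If $z\in\mathbf m$ and $c\notin T$, then $I=\emptyset$ and nothing changes.
- If $z\in\mathbf m$, $c\in T$ and $I=\emptyset$, then no cell above $c$ is in $T$, and $T\setminus\{c\}$ is decreasing. The new left side is $\kappa_c+\beta(T\setminus\{c\})$. It is at least the right side, by the chain rule and (7) for $T\setminus\{c\}$.

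Now $\beta_c=\kappa_c$. The difference $\beta-\kappa$ has changed only at $c$ and at its covers, which are processed later.

**Step 2: Arrange that $r_c+\beta_c\le\kappa_c$ for all $c$.** Keep $\beta$ and the distribution fixed. Among the splits that satisfy (6), choose one maximizing $\sum_{(\mathbf l,\mathbf m)}|\mathbf m|\,r_{(\mathbf l,\mathbf m)}$. Condition (7) does not involve the split.

Suppose that $r_c+\beta_c>\kappa_c$ at $c=(\mathbf l,\mathbf m)$. Then $r_c>0$ by Step 1. By maximality, no rate can be moved from $c$ to $(\mathbf l,\mathbf m\cup\{z\})$ for any $z\notin\mathbf m$. So for each such $z$, some family with zero slack contains $\mathbf m\cup\{z\}$ but not $\mathbf m$. The slack is nonnegative and submodular, so the union of these families also has zero slack. This contradicts (14).

**Step 3: Extend (6) and (7) to all subsets.** Append $d$ new independent uniform bits to every $U_c$, and add $d$ to every $\beta_c$. This preserves (6), (7) and $\kappa_c-\beta_c$. For large $d$, all $\beta_c$ are nonnegative.

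Next replace each $U_c$ by $(U_c,U_{>c})$. This preserves (5)–(7) and $\kappa_c$. The right side of (6) for an arbitrary family is now that of the smallest increasing family containing it. The right side of (7) for an arbitrary $T\subseteq\Lambda^z$ is that of its largest decreasing subset. Since $r,\beta\ge0$, both conditions hold for all subsets.

**Conclusion.** Use these variables in $\Sigma_S$, with $R_c=r_c$ and $R'_c=h_c-r_c-\beta_c$. Parents lie above their children, so $h_c\ge\kappa_c$, and $R'_c\ge0$ by Step 2. Each $\sigma_g(F)$ is a slack of (6), and so is nonnegative.

The set $\Lambda^z$ is closed and contains $D_z$. For closed $A\subseteq\Lambda^z$ and $T=\Lambda^z\setminus A$, condition (7) gives

$$\Phi_z(\Lambda^z)-\Phi_z(A)\le-\beta(T)+H(U_T|U_A,Y_z,Q)\le0.$$

If $B$ is any minimizer, submodularity then gives

$$\Phi_z(B\cup\Lambda^z)\le\Phi_z(B)+\Phi_z(\Lambda^z)-\Phi_z(B\cap\Lambda^z)\le\Phi_z(B).$$

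So some minimizer contains $D_z$, and the point lies in $\mathcal R(\Sigma_S)$. Together with (a), this proves (b). ∎

## Appendix C: Proofs of Corollary 2 and Theorem 3

### A. The broadcast channel

There are three cells, which we call $0$ (both receivers), $1$ and $2$. The message rates satisfy

$$R_0\le r_0,\qquad R_0+R_z\le r_0+r_z,\qquad R_0+R_1+R_2=r_0+r_1+r_2.$$

Condition (7) reads

$$\beta_z\ge H(U_z|U_0,Y_z,Q),\qquad\beta_0+\beta_z\ge H(U_0,U_z|Y_z,Q).$$

Substitute these bounds into (6) for the cells $\{0,z\}$, for the cells $\{0,1,2\}$, and into the sum of (6) for $\{0\}$ and $\{0,1,2\}$. With $W=(U_0,Q)$ and $\{z,z'\}=\{1,2\}$, we obtain

$$\begin{aligned}R_0+R_z&\le I(W,U_z;Y_z),\\R_0+R_1+R_2&\le I(W,U_z;Y_z)+I(U_{z'};Y_{z'}|W)-I(U_1;U_2|W),\\2R_0+R_1+R_2&\le I(W,U_1;Y_1)+I(W,U_2;Y_2)-I(U_1;U_2|W).\end{aligned}$$

These are Marton's inequalities.

### B. A bound for interference channels

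In an interference channel, cells with $|\mathbf l|\ge2$ carry no message. Append their variables to $Q$. This preserves (6) at the levels $\{j\}$, and (7) for sets of cells at these levels. The variables of different transmitters are now independent given $Q$.

Let $U_{j\to k}$ collect the variables of level $\{j\}$ whose receiver set contains $k$. Write $U_{j\to J}=(U_{j\to k}:k\in J)$ and $U_{I\to j}=(U_{i\to j}:i\in I)$. For increasing $\mathcal F$, put

$$\ell_j(\mathcal F)=H(U_{\{j\},\mathcal F}|Q)-\sum_{\mathbf m\in\mathcal F}\beta_{(\{j\},\mathbf m)}.$$

This function is submodular. By (6), it is at least the total rate in the cells concerned, and so is nonnegative. Let $\ell_{j\to k}=\ell_j(\{\mathbf m:k\in\mathbf m\})$.

**Lemma 5.** *Fix a user $j$, and sets $I,J$ of other users. Let $I'$ be the set of users outside $I\cup\{j\}$. Then*

$$R_j-\sum_{k\in J}\ell_{j\to k}+\sum_{i\in I}\ell_{i\to j}\le I\big(X_j,U_{I\to j};Y_j\,\big|\,U_{j\to J},U_{I'\to j},Q\big).\tag{15}$$

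*Proof.* Let $\mathcal F$ consist of the sets that meet $J$, and $\mathcal F'$ of the sets that meet $J\cup\{j\}$. Then $R_j\le\ell_j(\mathcal F')$. Submodularity and nonnegativity give $\ell_j(\mathcal F)\le\sum_{k\in J}\ell_{j\to k}$.

Let $T$ consist of the cells $(\{j\},\mathbf m)$ with $\mathbf m\in\mathcal F'\setminus\mathcal F$, and the cells $(\{i\},\mathbf m)$ with $i\in I$ and $j\in\mathbf m$. This set is decreasing in $\Lambda^j$. Put $\Omega=(U_{j\to J},U_{I'\to j},Q)$, which includes $U_{\Lambda^j\setminus T}$. By conditional independence and (7), the left side of (15) is at most

$$H(U_T|\Omega)-\beta(T)\le I(U_T;Y_j|\Omega).$$

Finally, $U_T$ and $Y_j$ are independent given $(X_j,U_{I\to j},\Omega)$. ∎

For two users, write $U_1=U_{1\to2}$, $U_2=U_{2\to1}$, $\ell_1=\ell_{1\to2}$ and $\ell_2=\ell_{2\to1}$. Lemma 5 gives

$$\begin{aligned}R_1&\le I(X_1;Y_1|U_2,Q),&R_1-\ell_1&\le I(X_1;Y_1|U_1,U_2,Q),\\R_1+\ell_2&\le I(X_1,U_2;Y_1|Q),&R_1-\ell_1+\ell_2&\le I(X_1,U_2;Y_1|U_1,Q),\end{aligned}$$

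and the four symmetric inequalities. Each of the seven Han–Kobayashi inequalities is a sum of these in which $\ell_1$ and $\ell_2$ cancel. For example, $2R_1+R_2=(R_1+\ell_2)+(R_1-\ell_1)+(R_2-\ell_2+\ell_1)$. This completes the proof of Corollary 2. ∎

### C. Proof of Theorem 3

*Capacity.* Given the other inputs, user $j$ sees an erasure channel of capacity $\frac12$. Conversely, let all transmitters use one random binary linear code of rate $R<\frac12$. Then $\bar X_j^n$ is a codeword. With probability tending to one, the generator matrix has full row rank both on the positions with $E_j=0$ and on those with $E_j=1$. Receiver $j$ recovers $\bar X_j^n$ from the first set of positions, and then $X_j^n$ from the second.

For the bounds, let $-j$ denote the set of users other than $j$. In the $t$-letter extension, two choices of $(I,J)$ in Lemma 5 give

$$tR_j+\sum_{i\ne j}\ell_{i\to j}\le t,\tag{16}$$

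$$tR_j\le\sum_{k\in J}\ell_{j\to k}+I_j(J),\qquad I_j(J):=I(X_j;Y_j|U_{j\to J},U_{-j\to j},Q).\tag{17}$$

*Part (b).* Condition on $E_j\in\{0,1\}^t$ in $I_j(\emptyset)$. Each value of $E_j$ contributes at most its Hamming weight. For any $i\ne j$, the all-ones value contributes at most

$$t-H(\bar X_j|U_{-j\to j},Q)\le t-H(X_i|U_{i\to j},Q),$$

by conditional independence. So (17) with $J=\emptyset$ gives

$$H(X_i|U_{i\to j},Q)\le2^t\,t\,(\tfrac12-R_j).$$

Applying (17) to user $i$ with $J=\{j\}$ gives $tR_i\le\ell_{i\to j}+H(X_i|U_{i\to j},Q)$. Sum over $i\ne j$ and use (16). This proves (b).

*Part (a).* Here $t=1$. Let $J$ be the set formed by $d=\lceil\sqrt N\rceil$ independent uniform draws from $[N]$. Sum (17) over $j\notin J$, and use (16) for each receiver in $J$:

$$\sum_jR_j\le d+\sum_{j\notin J}I_j(J).\tag{18}$$

We bound the mean of the last sum over $J$, separately for each value of $Q$. Condition on that value throughout.

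For $i\ne k$, let $\pi_{ik}=\Pr[X_i=1|U_{i\to k}]$, and put

$$\alpha_{ik}=\mathbb E[4\pi_{ik}(1-\pi_{ik})],\qquad\alpha_k=\sum_{i\ne k}\alpha_{ik}.$$

The binary entropy function satisfies $4p(1-p)\le h_2(p)\le2\sqrt{p(1-p)}$. Given $U_{-j\to j}$, the bias of $\bar X_j$ is $\prod_{i\ne j}(1-2\pi_{ij})$, a product of independent factors. Hence

$$I_j(J)\le1-H(\bar X_j|U_{-j\to j})\le\prod_{i\ne j}(1-\alpha_{ij})\le e^{-\alpha_j}.$$

For $k\in J$, Jensen's inequality also gives

$$I_j(J)\le H(X_j|U_{j\to k})\le\sqrt{\alpha_{jk}}.$$

Let $\Gamma=\{k:\alpha_k\le\ln N\}$. If $J$ contains some $k\in\Gamma$, the second bound and the Cauchy–Schwarz inequality give $\sum_{j\notin J}I_j(J)\le\sqrt{N\ln N}$. Otherwise the first bound gives $\sum_{j\notin J}I_j(J)\le|\Gamma|+1$.

The second case has probability $(1-|\Gamma|/N)^d$, and $|\Gamma|(1-|\Gamma|/N)^d\le N/d$. Averaging (18) over $J$ and $Q$ therefore yields

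$$\sum_jR_j\le d+\sqrt{N\ln N}+N/d+1\le\sqrt{N\ln N}+2\sqrt N+2.\qquad∎$$
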